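\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage{multirow}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\tikzset{
    vtx/.style={circle, draw, inner sep=0pt, minimum size=2.5mm},
    opd/.style={vtx, fill=black},
    grp/.style={rectangle, rounded corners, draw, minimum size=6mm}
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defas}{\coloneqq}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PNE}{\mathtt{PNE}}
\newcommand{\NTPNE}{\mathtt{NTPNE}}

\title{A complexity dichotomy for binary public goods games\\ on undirected graphs}
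\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In a binary public goods game, every vertex of an undirected graph decides
    whether to act, and its best response to each number of acting neighbors is
    given by an infinite binary sequence, its pattern. The complexity of
    deciding whether a non-trivial pure Nash equilibrium exists has been
    classified for games in which all players share a pattern with finitely many
    ones. We classify it for all patterns. The problem is solvable in polynomial
    time if the pattern is monotone or alternating. For every other pattern it
    is \NP-complete under many-one reductions on graphs of bounded degree. This
    settles a problem raised by Papadimitriou and Peng and left open by Gilboa
    and Nisan and by Gilboa. We then drop the assumption of a common pattern. If
    patterns are drawn from an arbitrary fixed set, the problem is tractable
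    when the non-constant patterns in the set are all decreasing, all
    increasing, or all alternating, and it is \NP-hard otherwise.
\end{abstract}

\section{Introduction}

A \emph{public good} benefits people other than the one who pays for it. Often
the benefit is local: a vaccination protects one's contacts, and the outcome of
an experiment informs one's colleagues. Bramoull\'e and
Kranton~\cite{Bramoulle07} model such goods by a game on a graph in which each
vertex profits from what is produced in its neighborhood. In the binary version
of the game, a vertex is either \emph{active} and produces the good, or it is
\emph{inactive}. If no player is ever indifferent between these options, then a
player is described by a \emph{best-response pattern}~\cite{Gilboa22}, a binary
sequence \(T = (T_0, T_1, \ldots)\) whose entry \(T_\ell\) says whether the
player wants to be active when exactly \(\ell\) neighbors are. The game is
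\emph{homogeneous} if all players have the same pattern. When \(T_0 = 0\), it is
an equilibrium for everyone to be inactive, so one asks for a
\emph{non-trivial} equilibrium, in which some player is active.

Papadimitriou and Peng~\cite{Papadimitriou21} determined for which patterns the
existence of a pure Nash equilibrium can be decided efficiently on directed
graphs, and they raised the same question for undirected graphs. There the
answer is different, as decreasing patterns become easy. The work of Gilboa and
Nisan~\cite{Gilboa22}, Klimm and Stahlberg~\cite{Klimm23}, and
Gilboa~\cite{Gilboa24} answers the question for all \emph{finite} patterns,
those with finitely many ones. In a finite pattern, an active vertex tolerates
only a bounded number of active neighbors, which gives a reduction a way to
force vertices to be inactive. Patterns such as \({(100)}^*\), \({(011)}^*\), or
\(101^*\) have no such bound, and the classification of infinite patterns is
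stated as an open problem in~\cite{Gilboa24}.

\subsection{Our results}

We classify all patterns. Call a pattern \emph{erratic} if it is neither
monotone nor one of the two alternating sequences. We show that for every
erratic pattern, deciding whether the homogeneous game has a non-trivial pure
Nash equilibrium is \NP-complete on graphs whose degree is bounded by a constant
that depends on the pattern (Theorems~\ref{thm:one} and~\ref{thm:zero}). The
pattern need not be finite, periodic, or even computable. All other patterns are
known to be tractable. The result also strengthens the classification of finite
patterns, which was obtained under Turing reductions~\cite{Gilboa24}: our
reductions are many-one. They have linear size, so the Exponential Time
Hypothesis rules out subexponential algorithms (Corollary~\ref{cor:eth}).

Along the way we determine when an equilibrium is guaranteed. Among the patterns
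that start with a one, only the decreasing patterns and \({(10)}^*\) admit an
equilibrium on every graph (Corollary~\ref{cor:existence}).

Finally, we classify inhomogeneous games in which each player's pattern belongs
to a fixed set~\(\cT\), finite or not (Theorem~\ref{thm:dichotomy}). Unless
\(\mathsf{P} = \NP\), there are exactly three maximal sets for which the
existence of a non-trivial equilibrium is decidable in polynomial time: the
decreasing patterns, the increasing patterns, and the patterns that are constant
or alternating. If the trivial equilibrium is accepted, there is exactly one
more, the set of patterns that start with a zero. Table~\ref{table} places the
homogeneous case in context.

\begin{table}
    \centering
    \begin{tabular}{c l c}
        \toprule
        Complexity & Pattern class & Reference \\
        \midrule
        \multirow{3}{*}{polynomial}
        & decreasing & \cite{Klimm23} \\
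        & increasing & \cite{Bramoulle07}, see \cite{Gilboa22} \\
        & alternating & \cite{Papadimitriou21} \\
        \cmidrule{1-1}
        \multirow{4}{*}{\NP-hard}
        & \(10^k10^*\), \(k \geq 1\) & \cite{Klimm23,Gilboa24} \\
        & finite and non-monotone\(^\dagger\) & \cite{Gilboa22,Gilboa24} \\
        & all erratic patterns with \(T_0 = 1\) & Theorem~\ref{thm:one} \\
        & all erratic patterns with \(T_0 = 0\) & Theorem~\ref{thm:zero} \\
        \bottomrule
    \end{tabular}
    \caption{Deciding whether a homogeneous game has a non-trivial equilibrium.
        The first three and the last two rows together cover every pattern.
        \(^\dagger\)Under Turing reductions.}
    \label{table}
\end{table}

\subsection{Related work}

For the pattern \(10^*\), the equilibria are the maximal independent
sets~\cite{Bramoulle07}. Yu et al.~\cite{Yu20} and Yang and Wang~\cite{Yang20}
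prove hardness for binary games with player-specific utilities or with
indifferent players. Gilboa and Nisan~\cite{Gilboa22} give the first hard
patterns on undirected graphs, among them all finite non-monotone patterns that
start with \(0\) or with \(11\). Klimm and Stahlberg~\cite{Klimm23} show that
games with decreasing patterns are equivalent to congestion games, even when the
patterns differ between players, and that the patterns \(10^k10^*\) with
\(k \geq 1\) are hard. Gilboa~\cite{Gilboa24} proves hardness for all remaining
finite non-monotone patterns. Some of these reductions have bounded degree and
therefore apply to infinite patterns with particular prefixes, such as
\(010^{12}\)~\cite{Gilboa22} and \(1010^4\)~\cite{Gilboa24}.

On directed graphs, Papadimitriou and Peng~\cite{Papadimitriou21} prove that
every pattern starting with a one is hard, except for \(1^*\) and \({(10)}^*\).
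We borrow two ideas from their proof: a short subword of the pattern can serve
as a Boolean constraint, and permanently active neighbors shift the pattern so
that this subword is reached. In a directed graph, a vertex without in-neighbors
is such a neighbor. In an undirected graph every vertex reacts to the vertices
that it influences, and most of our work goes into controlling this reaction.
Our way of specifying gadgets is adapted from~\cite{Klimm23}, and gadgets that
spread activity through a graph to deal with non-triviality appear
in~\cite{Gilboa22}.

The equilibria of a homogeneous game are the \((\sigma,\rho)\)-sets of
Telle~\cite{Telle94} for \(\sigma = \{\ell \mid T_\ell = 1\}\) and
\(\rho = \{\ell \mid T_\ell = 0\}\). They are also the fixed points of a Boolean
dynamical system. In a model where a vertex reads its own state as well, Barrett
et al.~\cite{Barrett01} show that the existence of fixed points is tractable for
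monotone and for linear rules and hard for certain pairs of rules, such as NOR
and XOR. Kosub~\cite{Kosub08} gives a dichotomy in that model for classes of
rules that are closed under composition. We make no closure assumption.

\section{Preliminaries}

We write \([n] \defas \{1, \ldots, n\}\). Graphs are finite, undirected, and
simple, and a \emph{leaf} is a vertex of degree one. To \emph{join} two disjoint
vertex sets means to add all edges between them. A \emph{strategy profile} of a
graph \(G = (V,E)\) is a vector \(s \in \{0,1\}^V\). A vertex \(v\) is
\emph{active} if \(s_v = 1\) and \emph{inactive} otherwise. We denote its number
of active neighbors by \(\deg_s(v)\) and say that \(v\) \emph{sees} this number.

\subsection{Response patterns}

A \emph{pattern} is a binary sequence \(T = {(T_\ell)}_{\ell=0}^\infty\). For a
binary word \(w\), we write \(w^k\) for \(k\) repetitions and \(w^*\) for
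infinitely many repetitions of~\(w\). Superscripts bind first, so
\(10^* = (1,0,0,\ldots)\) and \({(10)}^* = (1,0,1,0,\ldots)\). A word \(w\)
\emph{occurs at position \(a\)} of \(T\) if \(w = T_a T_{a+1} \cdots
T_{a+|w|-1}\). An \emph{ascent} is a position at which \(01\) occurs, and a
\emph{descent} is one at which \(10\) occurs.

\begin{definition}[Pattern classes]
    A pattern is \emph{decreasing} if it has no ascent, \emph{increasing} if it
    has no descent, and \emph{monotone} if it is decreasing or increasing. The
    patterns \({(01)}^*\) and \({(10)}^*\) are \emph{alternating}. A pattern is
    \emph{affine} if it is constant or alternating, and it is \emph{erratic} if
    it is neither monotone nor alternating.
\end{definition}

Thus an erratic pattern has an ascent, a descent, and an occurrence of \(00\)
or~\(11\).

\subsection{Games and their encoding}

\begin{definition}[Binary public goods game]
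    A \emph{(binary public goods) game} consists of a graph \(G = (V,E)\) and a
    pattern \(T^v\) for each \(v \in V\). A vertex \(v\) is
    \emph{best-responding} in a profile \(s\) if \(s_v = T^v_{\deg_s(v)}\). The
    profile is a \emph{pure Nash equilibrium} (PNE) if all vertices are
    best-responding. It is \emph{trivial} if all vertices are inactive.
\end{definition}

For a non-empty set \(\cT\) of patterns, \(\PNE(\cT)\) is the problem of
deciding whether a given game with patterns from \(\cT\) has a PNE, and
\(\NTPNE(\cT)\) is the problem of deciding whether it has a non-trivial one. For
\(\cT = \{T\}\) we write \(\PNE(T)\) and \(\NTPNE(T)\). If the pattern of some
vertex starts with a one, then every PNE is non-trivial.

A game is encoded by its graph and, for each vertex \(v\), the first
\(\deg(v) + 1\) entries of~\(T^v\). Algorithms may assume that these entries
come from patterns in~\(\cT\). We say that a problem is \emph{\NP-complete on
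graphs of bounded degree} if, for some constant \(\Delta\) depending on~\(\cT\),
its restriction to graphs of maximum degree at most \(\Delta\) is \NP-complete
under polynomial-time many-one reductions. Such a restriction involves only
finitely many prefixes of patterns and always lies in \NP, so we will only prove
hardness. For homogeneous games, our results are unchanged if the pattern is
omitted from the input as in~\cite{Gilboa22,Klimm23}: the tractable patterns are
eventually periodic, and the hardness results use only a fixed prefix.

\subsection{Gadgets}

A \emph{gadget} is a game whose vertices are divided into \emph{operands} and
\emph{internal vertices}; the patterns of the operands are irrelevant. We
\emph{attach} it to distinct vertices of a graph by identifying these with the
operands of a fresh copy. A \emph{solution} of a gadget is a profile in which
all internal vertices are best-responding. As long as internal vertices have no
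neighbors outside the gadget, every PNE of the whole graph restricts to a
solution.

\begin{definition}[Silent gadget]
    A gadget \emph{enforces} a condition on its operands if the strategies of
    the operands extend to a solution exactly when they satisfy the condition.
    It is \emph{silent} if all internal vertices are inactive in every solution.
\end{definition}

Silence strengthens the \emph{safety} of~\cite{Klimm23}, which concerns only the
neighbors of operands. It ensures that a gadget cannot create a non-trivial PNE
on its own.

\begin{lemma}\label{lem:silent}
    Let \(H\) be obtained from a game \(G\) by attaching silent gadgets to
    vertices of~\(G\). Then the PNE of \(H\) are exactly the PNE of \(G\) that
    satisfy all enforced conditions, extended by zeros. The same holds with
    solutions in place of PNE if \(G\) is a gadget and \(H\) is regarded as a
    gadget with the same operands.
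\end{lemma}

\begin{proof}
    The added vertices are all best-responding if and only if they are all
    inactive and the enforced conditions hold. In that case, every vertex of
    \(G\) sees the same number in \(H\) as in~\(G\).
\end{proof}

Two vertices with the same pattern and the same open neighborhood are
\emph{twins}. Best-responding twins play the same strategy. We say that a vertex
\emph{copies} another if it plays the same strategy, and that it \emph{negates}
the other if it plays the opposite one.

\subsection{Constraint systems}

Both reductions for erratic patterns start from the following problem. A
\emph{literal} is a variable \(\xi\) with values in \(\{0,1\}\) or its negation
\(\bar\xi \defas 1 - \xi\).

\begin{definition}[\(T\)-system]
    A \emph{\(T\)-system} is a set of constraints of the form
    \(T_{b + \lambda_1 + \dots + \lambda_j} = 0\), where \(j \in [3]\), the
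    \(\lambda_i\) are literals of distinct variables, and \(b \geq 0\) is an
    integer called the \emph{offset}. Every variable occurs in at most three
    constraints.
\end{definition}

By \texttt{3-SAT} we mean the satisfiability problem for clauses with at most
three literals of distinct variables, where each variable occurs at most three
times. The unrestricted problem reduces to this one with a linear increase in
size~\cite{Tovey84}.

\begin{lemma}\label{lem:system}
    Let \(T\) be erratic. There is a polynomial-time reduction of linear size
    from \texttt{3-SAT} to the satisfiability of \(T\)-systems whose offsets are
    bounded by a constant depending on~\(T\).
\end{lemma}

\begin{proof}
    We first show that one of the words \(100\), \(001\), \(1011\), and \(1101\)
    occurs in~\(T\). If \(00\) occurs, then \(100\) or \(001\) does, as \(T\) is
    not constant. Otherwise, \(101\) occurs at a descent. Extend this occurrence
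    to a maximal interval on which \(T\) alternates. Since \(T\) is not
    alternating, the symbol at one end of the interval is repeated just outside
    it. This symbol is a one, so \(1011\) or \(1101\) occurs.

    Let one of the four words occur at position~\(b\). We can then express a
    clause \(\lambda \lor \mu\) by a single constraint, where \(\zeta\) is a
    fresh variable:
    \begin{align*}
        100&\colon\ T_{b + \lambda + \mu} = 0, &
        1011&\colon\ T_{b + \bar\lambda + \bar\mu + \zeta} = 0, \\
        001&\colon\ T_{b + \bar\lambda + \bar\mu} = 0, &
        1101&\colon\ T_{b + \lambda + \mu + \zeta} = 0.
    \end{align*}
    In each case the constraint can be satisfied if and only if
    \(\lambda + \mu \geq 1\).

    Now let \(d\) be a descent. For each clause \(\lambda_1 \lor \dots \lor
    \lambda_j\) of the given formula, introduce fresh variables \(\eta_1,
    \ldots, \eta_j\), the constraint \(T_{d + \eta_1 + \dots + \eta_j} = 0\),
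    and constraints expressing \(\bar\eta_i \lor \lambda_i\) for \(i \in [j]\).
    If these hold, then some \(\eta_i\) equals one because \(T_d = 1\), so
    \(\lambda_i = 1\). Conversely, if \(\lambda_i = 1\), then they can be
    satisfied by setting \(\eta_i = 1\) and \(\eta_{i'} = 0\) for \(i' \neq i\),
    because \(T_{d+1} = 0\).
\end{proof}

\section{Tractability of monotone and affine patterns}

The algorithmic half of the dichotomy consists of known
arguments~\cite{Barrett01,Klimm23,Papadimitriou21}, which we collect in the form
that we need.

\begin{proposition}\label{prop:easy}
    If the patterns in \(\cT\) are all decreasing, all increasing, or all
    affine, then \(\PNE(\cT)\) and \(\NTPNE(\cT)\) are solvable in polynomial
    time.
\end{proposition}

\begin{proof}
    \emph{Decreasing patterns.} Klimm and Stahlberg~\cite{Klimm23} prove that
    every game with patterns \(T^v = 1^{k_v}0^*\), \(k_v \geq 1\), has a PNE.
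    Vertices with pattern \(0^*\) are inactive in every PNE and can be deleted,
    and the pattern \(1^*\) at a vertex \(v\) can be replaced by
    \(1^{\deg(v)+1}0^*\). Hence a PNE always exists, and a non-trivial one
    exists if and only if \(T^v_0 = 1\) for some vertex~\(v\).

    \emph{Increasing patterns.} The PNE are the fixed points of the map
    \(s \mapsto {(T^v_{\deg_s(v)})}_{v \in V}\), which preserves the
    componentwise order. Its iterates on the all-ones profile decrease and
    dominate every fixed point. After at most \(|V|\) steps they reach the
    greatest PNE, and we check whether it is trivial.

    \emph{Affine patterns.} A vertex \(v\) is best-responding if and only if
    \(s_v \equiv T^v_0 + (T^v_0 + T^v_1) \deg_s(v) \pmod 2\). Gaussian
    elimination decides whether this linear system has a solution and whether it
    has a non-zero one.
\end{proof}

\section{Hardness of erratic patterns that start with one}\label{sec:one}

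In this section, all vertices have the same erratic pattern \(T\) with
\(T_0 = 1\). We fix an ascent \(u\) and a descent \(d\) of~\(T\). Note that
\(u \geq 1\). We first encode a \(T\)-system in a more flexible kind of game.

\begin{definition}[Shifted game]
    A \emph{shifted game} \((G,a)\) consists of a graph \(G = (V,E)\) and a
    vector \(a \in \mathbb{Z}_{\geq 0}^V\) of \emph{shifts}. In a profile \(s\),
    a vertex \(v\) sees \(a_v + \deg_s(v)\), and it is best-responding if
    \(s_v = T_{a_v + \deg_s(v)}\).
\end{definition}

We then replace each shift \(a_v\) by \(a_v\) neighbors that are forced to be
active. Any graph without a PNE yields a gadget that does the forcing, so we
begin by finding such a graph.

\subsection{A graph without equilibria}

\begin{figure}
    \centering
    \begin{tikzpicture}
        \node[vtx, label=above:{$y$}] (ay) at (0,1.2) {};
        \node[grp] (aw1) at (-0.8,0.4) {$W_1$};
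        \node[grp] (aw2) at (0.8,0.4) {$W_2$};
        \node[grp] (al1) at (-0.8,-0.7) {$L_1$};
        \node[grp] (al2) at (0.8,-0.7) {$L_2$};
        \draw (al1) -- (aw1) -- (ay) -- (aw2) -- (al2);
        \node at (0,-1.5) {(a)};

        \node[vtx] (b1) at (3.6,0.4) {};
        \node[vtx] (b2) at (5.4,0.4) {};
        \node[grp] (bl1) at (3.6,-0.7) {\small $\beta$ leaves};
        \node[grp] (bl2) at (5.4,-0.7) {\small $\beta$ leaves};
        \draw (bl1) -- (b1) -- (b2) -- (bl2);
        \node at (4.5,-1.5) {(b)};

        \node[vtx, label=above:{$x$}] (cx) at (9.3,1.2) {};
        \node[vtx, label=left:{$y$}] (cy) at (8.4,0.4) {};
        \node[vtx, label=right:{$z$}] (cz) at (10.2,0.4) {};
        \node[grp] (cl1) at (8.4,-0.7) {\small $u$ leaves};
        \node[grp] (cl2) at (10.2,-0.7) {\small $u$ leaves};
        \draw (cl1) -- (cy) -- (cx) -- (cz) -- (cl2);
        \draw (cy) -- (cz);
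        \node at (9.3,-1.5) {(c)};
    \end{tikzpicture}
    \caption{The three graphs of Lemma~\ref{lem:nopne}. A box is an independent
        set, and a line stands for all edges between its two ends.}
    \label{fig:nopne}
\end{figure}

The graph depends on the additive structure of \(S \defas \{\ell \mid T_\ell =
1\}\); see Figure~\ref{fig:nopne}. Graph~(c) is the core of the \texttt{NEAR-OR}
gadget of~\cite{Klimm23}, and a similar graph is used in~\cite{Gilboa24}.

\begin{lemma}\label{lem:nopne}
    There is a graph that admits no PNE.
\end{lemma}

\begin{proof}
    (a) Suppose that there are \(w_1, w_2 \in S\) with \(w_1 + w_2 \notin S\).
    Both are positive. Take a vertex \(y\) and, for \(i \in [2]\), independent
    sets \(W_i\) and \(L_i\) with \(|W_i| = w_i\) and \(|L_i| = u\). Join
    \(W_i\) to \(\{y\} \cup L_i\). In a PNE, the vertices of \(W_i\) play the
    same strategy, as they are twins. So every vertex of \(L_i\) sees \(0\) or
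    \(w_i\) and is active. Every vertex of \(W_i\) then sees \(u + s_y\) and
    copies~\(y\). Thus \(y\) sees \(0\) if it is inactive and \(w_1 + w_2\) if
    it is active. In neither case is it best-responding.

    From now on, let \(S\) be closed under addition. Then \(T_1 = 0\), as
    otherwise \(T = 1^*\). Hence a best-responding leaf negates its neighbor.

    (b) If \(T_2 = 1\), then \(S\) contains all even numbers. Since \(T\) is not
    alternating, \(S\) also contains an odd number, so \(11\) occurs at some
    position~\(\beta\). Take two adjacent vertices with \(\beta\) leaves each.
    If one of the two were inactive in a PNE, it would see \(\beta\) or
    \(\beta + 1\), which is impossible. So both are active and see~\(1\),
    contradicting \(T_1 = 0\).

    (c) If \(T_2 = 0\), take a triangle on \(x\), \(y\), and \(z\), and give
    \(u\) leaves to each of \(y\) and~\(z\). In a PNE, an active vertex of the
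    triangle has no active leaves. It sees at most~\(2\) and must therefore
    see~\(0\). So at most one vertex of the triangle is active. If none is, then
    \(x\) is inactive and sees~\(0\). If one is, then one of \(y\) and \(z\) is
    inactive and sees \(u + 1\). Both cases contradict \(T_0 = T_{u+1} = 1\).
\end{proof}

This gives a converse to the existence theorem of~\cite{Klimm23}.

\begin{corollary}\label{cor:existence}
    A pattern that starts with a one admits a PNE on every graph if and only if
    it is decreasing or equal to \({(10)}^*\).
\end{corollary}

\begin{proof}
    Necessity is Lemma~\ref{lem:nopne}, and decreasing patterns were treated in
    the proof of Proposition~\ref{prop:easy}. A PNE for \({(10)}^*\) is a vertex
    set that meets every closed neighborhood in an odd number of vertices. Every
    graph has such a set~\cite{Sutner89}.
\end{proof}

\subsection{The \texttt{TRUE} gadget}

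The \texttt{TRUE} gadget uses no shifts. It is obtained by giving a graph
without a PNE just enough active neighbors to create one.

\begin{lemma}\label{lem:true}
    There is a gadget \texttt{TRUE} with at least one operand, in which every
    operand has exactly one neighbor, that enforces that all operands are
    active.
\end{lemma}

\begin{proof}
    Let \(H\) be the graph of Lemma~\ref{lem:nopne}. If every vertex has shift
    \(d + 1\), then the trivial profile is a PNE. So there is a componentwise
    minimal vector \(a\) for which \((H,a)\) has a PNE, and \(a \neq 0\). Give
    \(a_v\) new leaves to every vertex \(v\) of \(H\), and let the new leaves be
    the operands. A PNE of \((H,a)\) together with active operands is a
    solution. Conversely, every solution restricts to a PNE of \((H,a')\), where
    \(a'_v \leq a_v\) is the number of active operands adjacent to~\(v\). By
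    minimality \(a' = a\), so all operands are active.
\end{proof}

\subsection{The \texttt{FALSE} gadget}

The internal vertices of the \texttt{FALSE} gadget carry shifts.

\begin{lemma}\label{lem:false}
    There is a shifted gadget \texttt{FALSE} with one operand \(x\) that has a
    solution and in all of whose solutions \(x\) and its neighbors are inactive.
\end{lemma}

\begin{proof}
    A best-responding leaf with shift \(u\) copies its neighbor, and one with
    shift \(d\) negates it. Call a vertex with shift~\(0\) an
    \emph{\((\alpha,\beta)\)-vertex} if it has been given \(\alpha\) leaves with
    shift \(u\) and \(\beta\) leaves with shift~\(d\). If \(\ell\) of its other
    neighbors are active, it sees \(\alpha + \ell\) when it is active and
    \(\beta + \ell\) when it is inactive.

    Suppose that \(00\) occurs at position~\(\alpha\). Let the only neighbor of
    \(x\) be an \((\alpha,u)\)-vertex~\(y\). It cannot be active, because
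    \(T_{\alpha + s_x} = 0\). When inactive, it is best-responding if and only
    if \(T_{u + s_x} = 0\), that is, if and only if \(s_x = 0\).

    Otherwise, \(11\) occurs at some position \(\beta\), and \(101\) occurs
    at~\(d\). Take a path \(x, z, y\) in which \(z\) has shift \(d\) and \(y\)
    is a \((d,\beta)\)-vertex. The vertex \(y\) cannot be inactive, because
    \(T_{\beta + s_z} = 1\). When active, it is best-responding if and only if
    \(T_{d + s_z} = 1\), that is, if and only if \(s_z = 0\). The inactive
    vertex \(z\) then sees \(d + 1 + s_x\), so it is best-responding if and only
    if \(s_x = 0\).
\end{proof}

\subsection{Reduction}

The vertices that replace the shifts must themselves be best-responding. We
arrange that the number they see does not depend on the truth assignment, and
then raise it to a one of the pattern by connecting several copies of the
construction.

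\begin{theorem}\label{thm:one}
    For every erratic pattern \(T\) with \(T_0 = 1\), the problems \(\PNE(T)\)
    and \(\NTPNE(T)\) are \NP-complete on graphs of bounded degree.
\end{theorem}

\begin{proof}
    The two problems coincide. Let \(I\) be a \(T\)-system with bounded offsets
    as in Lemma~\ref{lem:system}.

    \emph{A shifted game.} For every variable \(\xi\), take two adjacent
    \emph{literal vertices} \(v_\xi\) and \(v_{\bar\xi}\) with shift~\(d\). For
    every constraint \(T_{b + \lambda_1 + \dots + \lambda_j} = 0\), take a
    \emph{constraint vertex} with shift \(b\) that is adjacent to
    \(v_{\lambda_1}, \ldots, v_{\lambda_j}\), and attach a \texttt{FALSE} gadget
    to it. Call the result \((G_1,a)\).

    In a PNE of \((G_1,a)\), the constraint vertices and their neighbors in the
    \texttt{FALSE} gadgets are inactive. As \(d\) is a descent, \(v_\xi\)
    negates \(v_{\bar\xi}\), so the literal vertices encode a truth assignment.
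    It satisfies \(I\) because the constraint vertices are best-responding.
    Conversely, fix one solution of \texttt{FALSE}. For a truth assignment
    \(\tau\), let \(s^\tau\) be the profile in which \(v_\lambda\) plays
    \(\tau(\lambda)\) and every \texttt{FALSE} gadget plays the fixed solution.
    If \(\tau\) satisfies \(I\), then \(s^\tau\) is a PNE of \((G_1,a)\).

    \emph{Replacing the shifts.} For every variable \(\xi\), add \(d\) vertices
    adjacent to both \(v_\xi\) and \(v_{\bar\xi}\). Give \(a_v\) new leaves to
    every other vertex \(v\) of~\(G_1\). Identify each of the added vertices
    with one operand of its own fresh \texttt{TRUE} gadget, whose remaining
    operands are new vertices. Call the resulting unshifted graph \(G_2\), and
    call all operands of \texttt{TRUE} gadgets \emph{supply vertices}.

    Fix one solution of \texttt{TRUE} and use it to extend every \(s^\tau\)
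    to~\(G_2\). Let \(f(p)\) be the number that a supply vertex \(p\) sees
    in~\(s^\tau\). The vertex \(p\) has one neighbor in its \texttt{TRUE}
    gadget. Apart from that, it is adjacent either to a pair of literal
    vertices, exactly one of which is active, or to at most one vertex, whose
    strategy does not depend on~\(\tau\). Hence \(f(p)\) does not depend on
    \(\tau\), and \(f(p) \leq 2\).

    \emph{Satisfying the supply vertices.} Let \(q \defas u + 1\), so that
    \(q \geq 2\) and \(T_q = 1\). Take \(2q\) disjoint copies of~\(G_2\). For
    every supply vertex \(p\), connect its \(2q\) copies by a
    \((q - f(p))\)-regular graph, for instance by \(q - f(p)\) disjoint perfect
    matchings of \(K_{q,q}\). Call the result~\(G\). It has bounded degree and
    size linear in that of \(I\), and it can be built in polynomial time.

    Let \(\tau\) satisfy \(I\), and play \(s^\tau\) in every copy of~\(G_2\).
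    Every supply vertex is active and sees~\(q\). The internal vertices of the
    \texttt{TRUE} gadgets play a solution. Every other vertex sees the same
    number as in \((G_1,a)\). So this profile is a PNE of~\(G\). Conversely, in
    any PNE of \(G\) all supply vertices are active by Lemma~\ref{lem:true}. Its
    restriction to a copy of \(G_1\) is therefore a PNE of \((G_1,a)\), and
    \(I\) is satisfiable.
\end{proof}

\section{Hardness of erratic patterns that start with zero}\label{sec:zero}

In this section, all vertices have the same erratic pattern \(T\) with
\(T_0 = 0\), unless stated otherwise. There are integers \(1 \leq k < r\) such
that \(T\) starts with \(0^k 1^{r-k} 0\), that is,
\begin{align}\label{eq:prefix}
    T_0 = \dots = T_{k-1} = 0, \qquad
    T_k = \dots = T_{r-1} = 1, \qquad
    T_r = 0.
\end{align}
No vertex can be forced to be active now, since the trivial profile is always a
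PNE. Instead, we make sure that activity anywhere in the graph spreads to all
variables. All gadgets in this section are silent, so that there is no activity
inside them to account for.

\subsection{The \texttt{NAND} gadget}

\begin{figure}
    \centering
    \begin{tikzpicture}
        \node[vtx, label=below:{$y$}] (y) at (0,0) {};
        \node[opd, label=above:{$x_1$}] (x1) at (-1.5,0.9) {};
        \node[vtx, label=below:{$z_2$}] (z2) at (-1.5,-0.9) {};
        \node[grp] (l2) at (-3,0) {$L_2$};
        \node[vtx, label=above:{$z_1$}] (z1) at (1.5,0.9) {};
        \node[opd, label=below:{$x_2$}] (x2) at (1.5,-0.9) {};
        \node[grp] (l1) at (3,0) {$L_1$};
        \draw (y) -- (x1) -- (z2) -- (y) -- (z1) -- (x2) -- (y);
        \draw (x1) -- (l2) -- (z2);
        \draw (z1) -- (l1) -- (x2);
        \draw[dashed] (x1) -- (z1);
    \end{tikzpicture}
    \caption{The \texttt{NAND} gadget for \(k = 2\). Operands are black, each
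        box has \(r - k\) vertices, and the additional edge \(\{x_1,z_1\}\) is
        dashed.}
    \label{fig:nand}
\end{figure}

The other gadgets of this section are built from the following one.

\begin{lemma}\label{lem:nand}
    There is a silent gadget \texttt{NAND} with \(k\) operands that enforces
    that not all operands are active.
\end{lemma}

If some operand and all internal vertices are inactive, then every internal
vertex sees less than \(k\) and is best-responding. It therefore suffices to
construct a gadget with no other solutions.

\begin{proof}[Proof for \(k = 1\)]
    Let \(x\) be the operand. As \(T\) starts with \(01\), a best-responding
    leaf copies its neighbor.

    Suppose that \(00\) occurs at position~\(\alpha\). Make \(x\) adjacent to a
    vertex \(y\) with \(\alpha\) internal leaves. If \(y\) were active in a
    solution, it would see \(\alpha + s_x\), which is impossible. So \(y\) and
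    its leaves are inactive and \(y\) sees \(s_x\), which implies \(s_x = 0\).

    Otherwise, \(11\) occurs at some position \(w \geq 1\). Make \(x\) adjacent
    to a vertex \(y\), take independent sets \(W\) and \(L\) with \(|W| = w\)
    and \(|L| = r - 1\), and join \(W\) to \(\{y\} \cup L\). In a solution, the
    twins in \(W\) play a common strategy~\(e\). The vertices of \(L\) see
    \(we\) and thus also play~\(e\). So the vertices of \(W\) see
    \(s_y + (r-1)e\). If \(y\) were active, they would see \(1\) when inactive
    and \(r\) when active, contradicting~\eqref{eq:prefix}. Hence \(y\) is
    inactive. It sees \(s_x + we\), and \(T_1 = T_w = T_{w+1} = 1\), so
    \(s_x = e = 0\).
\end{proof}

\begin{proof}[Proof for \(k \geq 2\)]
    Let \(X = \{x_1, \ldots, x_k\}\) be the operands and \(X_i \defas X
    \setminus \{x_i\}\). The internal vertices are \(y, z_1, \ldots, z_k\) and
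    those of disjoint sets \(L_1, \ldots, L_k\) of size \(r - k\). Join \(y\) to
    \(X \cup \{z_1, \ldots, z_k\}\). For every \(i \in [k]\), join \(z_i\) to
    \(X_i \cup L_i\) and join \(L_i\) to~\(X_i\). Finally, add the edge
    \(\{x_1,z_1\}\); see Figure~\ref{fig:nand}. The internal vertices induce a
    tree.

    Consider a solution. If all of \(X_i\) is active, then each vertex of
    \(L_i\) sees \(k - 1 + s_{z_i}\) and copies~\(z_i\). In this case,
    \begin{align}\label{eq:notk}
        \text{\(z_i\) does not have exactly \(k\) active neighbors outside
        \(L_i\),}
    \end{align}
    since it would otherwise see \(k\) when inactive and \(r\) when active.

    Suppose that all operands are active. Outside \(L_1\) and \(L_2\),
    respectively, \(z_1\) has \(k + s_y\) and \(z_2\) has \(k - 1 + s_y\) active
    neighbors. One of these numbers is \(k\), contradicting~\eqref{eq:notk}.

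    Suppose next that \(x_i\) is the only inactive operand. Then \(z_i\) has
    \(k - 1 + s_y\) active neighbors outside \(L_i\), also when \(i = 1\), so
    \(y\) is inactive by~\eqref{eq:notk}. For \(j \neq i\), the set \(X_j\) has
    only \(k - 2\) active vertices, so the vertices of \(L_j\) see at most
    \(k - 1\) and are inactive. All active neighbors of \(z_j\) are then
    operands, so \(z_j\) is inactive as well. Now the inactive vertex \(y\) sees
    \(k - 1 + s_{z_i}\). Hence \(z_i\) is inactive, and so is all of~\(L_i\).

    Suppose finally that at most \(k - 2\) operands are active. If there were
    active internal vertices, they would induce a forest, so one of them would
    have at most one active internal neighbor. It would see at most \(k - 1\)
    and not be best-responding.
\end{proof}

\subsection{The \texttt{TEST} and \texttt{SYNC} gadgets}

With \texttt{NAND} gadgets we can keep a vertex inactive, which turns it into a
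constraint on its neighbors.

\begin{lemma}\label{lem:test}
    For every number of operands, there is a silent gadget \texttt{TEST} that
    enforces \(T_\ell = 0\), where \(\ell\) is the number of active operands.
\end{lemma}

\begin{proof}
    Join an internal vertex \(z\) to the set \(X\) of operands, and attach a
    \texttt{NAND} gadget to \(X' \cup \{z\}\) for every \(X' \subseteq X\) of
    size \(k - 1\). We apply Lemma~\ref{lem:silent}. If \(z\) is active and
    best-responding, then at least \(k\) operands are active, which violates one
    of the \texttt{NAND} conditions. If \(z\) is inactive, then all these
    conditions hold, and \(z\) is best-responding if and only if \(T_\ell = 0\).
\end{proof}

The next gadget spreads activity.

\begin{lemma}\label{lem:sync}
    For every number of operands that is at least \(r\), there is a silent
    gadget \texttt{SYNC} that enforces that either fewer than \(k\) operands or
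    all operands are active.
\end{lemma}

\begin{proof}
    Attach a \texttt{TEST} gadget to every set of \(r\) operands.
    By~\eqref{eq:prefix}, it enforces that fewer than \(k\) or all of these
    \(r\) operands are active. This holds if the condition of the lemma does.
    Otherwise, since \(k + 1 \leq r\), some set of \(r\) operands contains \(k\)
    active operands and an inactive one.
\end{proof}

\subsection{The \texttt{VARIABLE} graph}

A variable is represented by a graph with a dormant state and two states that
encode truth values.

\begin{lemma}\label{lem:variable}
    There is a graph \texttt{VARIABLE} with two vertices \(v\) and \(\bar v\)
    and a set \(P\) of \(r - 1\) further vertices that has exactly two
    non-trivial PNE. In both, all of \(P\) is active. In one,
    \((s_v, s_{\bar v}) = (1,0)\), and in the other, \((s_v, s_{\bar v}) =
    (0,1)\).
\end{lemma}

\begin{proof}
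    Start with a clique on \(P \cup \{v, \bar v\}\), which has \(r + 1\)
    vertices. If a PNE has \(j \geq 1\) active vertices, then \(T_{j-1} = 1\),
    so \(k < j \leq r\). Some vertex is then inactive, so \(T_j = 0\) and
    \(j = r\). Conversely, every profile with exactly one inactive vertex is a
    PNE. Call it \emph{proper} if this vertex is \(v\) or \(\bar v\), and
    \emph{improper} if it lies in~\(P\). We extend the clique so that the
    improper PNE do not extend to a PNE, while the trivial and the two proper
    ones extend uniquely. We use Lemma~\ref{lem:silent} throughout.

    For \(k \geq 2\), attach a \texttt{NAND} gadget to \(P' \cup \{v, \bar v\}\)
    for every \(P' \subseteq P\) of size \(k - 2\). In an improper PNE, \(v\),
    \(\bar v\), and \(r - 2 \geq k - 2\) vertices of \(P\) are active, so one of
    the conditions fails. In the other three PNE, \(v\) or \(\bar v\) is
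    inactive, so all conditions hold.

    For \(k = 1\), an isolated edge has exactly two PNE: its ends are both
    active or both inactive. We call one end of a newly added isolated edge a
    \emph{free vertex}. Moreover, \texttt{SYNC} now enforces that all its
    operands play the same strategy. If \(r \geq 3\), attach a \texttt{SYNC}
    gadget to \(P\) and a free vertex. In an improper PNE, \(P\) contains an
    inactive vertex and \(r - 2 \geq 1\) active ones, so the condition fails. In
    the other three PNE, it holds for exactly one strategy of the free vertex.

    It remains to treat \(k = 1\) and \(r = 2\), where \(P = \{p\}\). A
    \emph{clone} of a vertex is a free vertex tied to it by a \texttt{SYNC}
    gadget with two operands. Since \(T\) is not alternating, there is a least
    \(m\) with \(T_m = T_{m-1}\). We have \(m \geq 3\) and \(T_\ell = \ell \bmod
    2\) for all \(\ell < m\).
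    \begin{itemize}
        \item If \(m\) is odd, then \(T_{m-1} = T_m = 0\). Attach a
              \texttt{TEST} gadget to \(v\) and \(m - 1\) clones of~\(p\). The
              number of active operands is \(m - 1\) or \(m\) in a proper PNE,
              and it is \(1\) in the improper one.
        \item If \(m\) is even, then \(T_2 = T_{m-2} = 0\) and \(T_m = 1\).
              Attach a \texttt{TEST} gadget to two clones of \(v\) and \(m - 2\)
              clones of~\(\bar v\). The number of active operands is \(2\) or
              \(m - 2\) in a proper PNE, and it is \(m\) in the improper one.
    \end{itemize}
    In the trivial PNE no operand is active. So in both cases exactly the
    improper PNE is excluded.
\end{proof}

\subsection{Reduction}

We can now treat the remaining patterns. The second statement of the theorem is
needed only for inhomogeneous games.

\begin{theorem}\label{thm:zero}
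    For every erratic pattern \(T\) with \(T_0 = 0\), the problem \(\NTPNE(T)\)
    is \NP-complete on graphs of bounded degree. The same holds for
    \(\PNE(\{T,C\})\), where \(C\) is any pattern with \(C_0 = 1\).
\end{theorem}

\begin{proof}
    Let \(I\) be a \(T\)-system with bounded offsets as in
    Lemma~\ref{lem:system}. Let \(G_0\) be the disjoint union of the following
    copies of \texttt{VARIABLE}: one for every variable \(\xi\), whose vertices
    \(v\) and \(\bar v\) we call \(v_\xi\) and \(v_{\bar\xi}\); for every
    constraint with offset \(b\), another \(b\) copies; and, if necessary,
    further copies to make their total number \(N\) at least~\(r\). Let
    \(P_1, \ldots, P_N\) be their sets~\(P\). We obtain \(G\) from \(G_0\) by
    attaching
    \begin{enumerate}
        \item a \texttt{SYNC} gadget to \(P_i \cup \dots \cup P_{i+r-1}\) for
              every \(i \in [N - r + 1]\), and
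        \item for every constraint \(T_{b + \lambda_1 + \dots + \lambda_j} =
              0\), a \texttt{TEST} gadget to \(v_{\lambda_1}, \ldots,
              v_{\lambda_j}\) and one vertex of the set \(P\) in each of the
              \(b\) copies that belong to the constraint.
    \end{enumerate}
    The graph \(G\) has bounded degree and size linear in that of \(I\), and it
    can be built in polynomial time. By Lemma~\ref{lem:silent}, its non-trivial
    PNE correspond to the non-trivial PNE of \(G_0\) that satisfy all
    \texttt{SYNC} and \texttt{TEST} conditions.

    Suppose that \(I\) is satisfiable. In the copies that belong to variables,
    play the non-trivial PNE that encode a satisfying assignment, and play any
    non-trivial PNE in the other copies. All sets \(P_i\) are fully active, so
    the \texttt{SYNC} conditions hold. The \texttt{TEST} gadget of a constraint
    has \(b + \lambda_1 + \dots + \lambda_j\) active operands, so its condition
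    holds as well.

    Conversely, consider a non-trivial PNE of \(G_0\) that satisfies all
    conditions. It is non-trivial on some copy, so some \(P_i\) is fully active
    by Lemma~\ref{lem:variable}. We have \(|P_i| = r - 1 \geq k\), and since
    \(r \geq 2\), any two consecutive sets are operands of a common
    \texttt{SYNC} gadget. By induction, all of \(P_1, \ldots, P_N\) are fully
    active. So the PNE is non-trivial on every copy, and the vertices
    \(v_\lambda\) encode a truth assignment. By the \texttt{TEST} conditions, it
    satisfies~\(I\).

    For the second statement, add \(k\) isolated vertices with pattern \(C\) to
    \(G_0\), and attach one more \texttt{SYNC} gadget to these vertices
    and~\(P_1\). It has \(k + r - 1 \geq r\) operands. The new vertices are
    active in every PNE of the enlarged~\(G_0\), so the new condition says that
    \(P_1\) is fully active. By the above, the resulting game has a PNE if and
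    only if \(I\) is satisfiable.
\end{proof}

The Exponential Time Hypothesis implies that \texttt{3-SAT} on \(m\) clauses
cannot be decided in time \(2^{o(m)}\)~\cite{Impagliazzo01}. The reductions of
Lemma~\ref{lem:system} and Theorems~\ref{thm:one} and~\ref{thm:zero} have linear
size, which gives the following.

\begin{corollary}\label{cor:eth}
    Under the Exponential Time Hypothesis, there is no erratic pattern \(T\) for
    which \(\NTPNE(T)\) can be decided in time \(2^{o(n)}\) on graphs with \(n\)
    vertices.
\end{corollary}

\section{Hardness of mixed patterns}\label{sec:mixed}

To classify sets of patterns, we show that non-constant patterns from two
different tractable classes are hard in combination. This reduces to the four
patterns \(10^*\), \(01^*\), \({(01)}^*\), and \({(10)}^*\).

\subsection{Two types of players}

The first lemma is close in spirit to the hardness of NOR combined with parity
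rules in~\cite{Barrett01}.

\begin{lemma}\label{lem:nor}
    For \(B \in \{01^*, {(01)}^*, {(10)}^*\}\), both \(\PNE(\{10^*,B\})\) and
    \(\NTPNE(\{10^*,B\})\) are \NP-complete on graphs of bounded degree.
\end{lemma}

\begin{proof}
    We first build a gadget with pattern \(B\) and one operand \(z\) that has a
    solution for each strategy of \(z\), and in whose solutions the neighbors of
    \(z\) copy~\(z\). If \(B\) starts with \(01\), a single leaf suffices. If
    \(B = {(10)}^*\), take a cycle of length four through~\(z\). The two
    neighbors of \(z\) are twins, so the vertex opposite \(z\) sees \(0\) or
    \(2\) and is active. The neighbors then see \(1 + s_z\) and copy~\(z\).

    Given a \texttt{3-SAT} formula, take two adjacent literal vertices for every
    variable and, for every clause, a vertex adjacent to its literals. All of
    these have pattern~\(10^*\). Attach the gadget to every clause vertex. An
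    active clause vertex would have an active neighbor, so in a PNE all clause
    vertices and their neighbors in the gadgets are inactive. Given this, the
    literal vertices are best-responding exactly when they encode a truth
    assignment, and the clause vertices are best-responding exactly when each
    has an active literal. So a PNE exists if and only if the formula is
    satisfiable, and every PNE is non-trivial.
\end{proof}

For the second lemma we reduce from \texttt{POSITIVE-1IN3-SAT}: given a
non-empty list of triples of variables, decide whether some truth assignment
makes exactly one variable of each triple true. This problem is
\NP-complete~\cite{Schaefer78}.

\begin{lemma}\label{lem:or}
    The following problems are \NP-complete on graphs of bounded degree:
    \begin{enumerate}
        \item \(\NTPNE(\{01^*, {(01)}^*\})\),
        \item \(\PNE(\{01^*, {(01)}^*, C\})\) for every pattern \(C\) with
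              \(C_0 = 1\),
        \item \(\PNE(\{01^*, {(10)}^*\})\) and \(\NTPNE(\{01^*, {(10)}^*\})\).
    \end{enumerate}
\end{lemma}

\begin{proof}
    We define a gadget \texttt{EQUIV} with two operands. Its internal vertices
    form a path \(z, y, w, w'\), and \(z\) is adjacent to both operands. The
    vertex \(y\) has pattern \(01^*\), and the other three have
    pattern~\({(01)}^*\). In a solution, \(s_{w'} = s_w\) and \(s_w \equiv s_y +
    s_{w'} \pmod 2\), so \(y\) is inactive. Hence \(z\), \(w\), and \(w'\) are
    inactive. With all four inactive, \(y\), \(w\), and \(w'\) are
    best-responding, and \(z\) is so if and only if the operands agree. Thus
    \texttt{EQUIV} is silent and enforces equality. To \emph{tie} two vertices
    means to attach this gadget to them.

    An \emph{adder} \((x,x',c)\) is a triangle in which \(x\) and \(x'\) have
    pattern \({(01)}^*\) and \(c\) has pattern~\(01^*\). Its PNE are given by
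    \(s_c \equiv s_x + s_{x'} \pmod 2\) and \(s_c = \max\{s_x, s_{x'}\}\), that
    is, by the integer equation \(s_c = s_x + s_{x'}\).

    For the \(i\)-th triple of an instance of \texttt{POSITIVE-1IN3-SAT}, take
    two disjoint adders \((t^i_1, t^i_2, c^i)\) and \((\hat c^i, t^i_3, p^i)\),
    where \(t^i_1, t^i_2, t^i_3\) stand for the three variables, and tie \(c^i\)
    to~\(\hat c^i\). The strategy of \(p^i\) is then the sum of those of
    \(t^i_1\), \(t^i_2\), and~\(t^i_3\). Tie all vertices \(p^i\) in a chain,
    and do the same for the occurrences of each variable. The resulting game has
    bounded degree. By Lemma~\ref{lem:silent}, all \(p^i\) agree in a PNE. If
    they are inactive, the PNE is trivial, and the PNE in which they are active
    correspond to the solutions of the instance. This proves the first claim.

    For the second claim, add an isolated vertex with pattern \(C\) and tie it
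    to~\(p^1\). This excludes the trivial PNE and preserves the others.

    For the third claim, take the game of the second claim with \(C =
    {(10)}^*\). Change the pattern of every vertex with pattern \({(01)}^*\) to
    \({(10)}^*\), and give the vertex two new leaves, one with pattern \(01^*\)
    and one with pattern~\({(10)}^*\). One leaf copies the vertex and the other
    negates it, so the vertex sees exactly one more than before and responds as
    before. Hence the existence of a PNE is unaffected, and every PNE is
    non-trivial.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dichotomy}
    Let \(\cT\) be a non-empty set of patterns.
    \begin{enumerate}
        \item If the patterns in \(\cT\) are all decreasing, all increasing, or
              all affine, then \(\NTPNE(\cT)\) and \(\PNE(\cT)\) are solvable in
              polynomial time.
        \item Otherwise, \(\NTPNE(\cT)\) is \NP-complete on graphs of bounded
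              degree. So is \(\PNE(\cT)\), unless every pattern in \(\cT\)
              starts with a zero, in which case the trivial profile is always a
              PNE.
    \end{enumerate}
    In particular, \(\NTPNE(T)\) is solvable in polynomial time if \(T\) is
    monotone or alternating, and it is \NP-hard for every other pattern~\(T\).
\end{theorem}

\begin{proof}
    The first part is Proposition~\ref{prop:easy}. If \(\cT\) contains an
    erratic pattern, the second part follows from Theorems~\ref{thm:one}
    and~\ref{thm:zero}. So assume that all patterns in \(\cT\) are monotone or
    alternating and that the first part does not apply.

    We choose two patterns \(A, B \in \cT\). If \(\cT\) contains a non-constant
    decreasing pattern, let \(A\) be one, and let \(B\) be a pattern with an
    ascent. Then \(B\) is alternating, or it is non-constant and increasing. If
    \(\cT\) contains no non-constant decreasing pattern, let \(A\) be a pattern
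    that is not affine and let \(B\) be a pattern with a descent. Then \(A\) is
    non-constant and increasing, and \(B\) is alternating.

    For a pattern \(T\) and \(M \geq 1\), let \(T^{[M]} \defas
    {(T_{M\ell})}_{\ell=0}^\infty\). Consider a game whose patterns are of the
    form \(T^{[M]}\) with \(T \in \cT\). Replace every vertex with pattern
    \(T^{[M]}\) by an independent set of \(M\) vertices with pattern \(T\), and
    join the sets of adjacent vertices. Each set consists of twins, so the PNE
    of the new game are exactly the profiles obtained by repeating each strategy
    of a PNE of the old game \(M\) times. This reduction preserves
    non-triviality and bounded degree.

    Let \(M\) be odd and large enough. Then \(B^{[M]} = B\) if \(B\) is
    alternating, and \(B^{[M]} = 01^*\) otherwise. In the first case above,
    \(A^{[M]} = 10^*\), and both problems are hard by Lemma~\ref{lem:nor}. In
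    the second case, \(A^{[M]} = 01^*\), and \(\NTPNE(\cT)\) is hard by
    Lemma~\ref{lem:or}. If moreover some \(C \in \cT\) starts with a one, then
    so does \(C^{[M]}\), and the same lemma shows that \(\PNE(\cT)\) is hard.
\end{proof}

\section{Conclusions}

We determined the complexity of deciding whether a binary public goods game on
an undirected graph has a pure Nash equilibrium, or a non-trivial one, for every
best-response pattern and for every set of patterns. Three known arguments
account for all tractable cases of the non-trivial problem: a potential function
for decreasing patterns, fixed-point iteration for increasing patterns, and
linear algebra for affine patterns.

Our results concern players with strict preferences. The classification of games
in which players may be indifferent, which Gilboa~\cite{Gilboa24} poses as a
separate problem, remains open. Our constructions do not carry over directly,
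since twins need not agree in such games. We have also made no attempt to
minimize the degree bounds, and it would be interesting to know, for each
erratic pattern, the least maximum degree at which the problem becomes hard.

\end{document}
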